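# Bose-Einstein condensation of an interacting gas with an energy gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase transition of a Bose gas with a gap $\Delta$ above its zero-momentum level and a repulsive pair interaction of finite range. The results hold in the thermodynamic limit, for every gap and density, when the interaction is small and fixed. Integrable potentials are covered in all dimensions, and hard spheres for $d\ge3$. We prove that condensation sets in at a single temperature $T_c$, and we give the equations that determine it. The condensed fraction vanishes linearly at $T_c$, where the internal energy is continuous and the specific heat has a finite jump. At low temperature the specific heat obeys upper and lower exponential bounds. A weak repulsion strictly lowers $T_c$. The known ideal-gas formulae are the leading terms of our results.

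Keywords: Bose-Einstein condensation; energy gap; hard spheres; specific heat.

## I. Introduction

To account for the heat capacity of liquid helium, London considered an ideal Bose gas whose lowest level lies a finite distance below all the others [1]. Motivated by Tamm's surface levels [2], Solís worked out the thermodynamics of this model in three dimensions [3]. The gap raises the temperature of Bose-Einstein condensation (BEC), produces a jump in the specific heat, and makes the specific heat exponentially small near $T=0$. Martínez-Herrera, García and Solís extended the formulae to all dimensions and power-law dispersions [4]. These works neglect the forces between particles.

Less is known once forces are included. Buffet, de Smedt and Pulé treated the van der Waals limit [5]. Lauwers, Verbeure and Zagrebnov proved a positive lower bound on the condensate density for potentials of positive type and a sufficiently large gap [6]. For the dilute gas without a gap, a recent preprint proves condensation of hard spheres at some positive temperature [7], and an upper bound on the critical temperature is given in [8]. These results for short-range forces do not locate the transition, give its order, or control the specific heat.

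Here we settle these three questions for the gapped gas with a small repulsion. We replace the gap by a symmetry-breaking source, following Bogolyubov Jr. [9] and the treatment of infinite-range hopping by Bru and Dorlas [10]. Our justification of this step allows hard cores. It conditions on a measurement of a few particles, an idea taken from quantum de Finetti theorems [11]. We then use the cluster expansion for Brownian loops [12–14], enlarged by open paths and made uniform down to $T=0$.

Sec. II defines the system and derives its free energy, critical temperature and condensed fraction. Sec. III treats the internal energy, the specific heat and its jump. Sec. IV collects the conclusions.

## II. Interacting Bose gas with a gap

We set $\hbar^2/2m=k_B=1$ and $\beta=1/T$. There are $N$ bosons in a periodic cube $\Lambda$ of volume $V=L^d$, with $N/V\to\rho$. The Hamiltonian is

$$H_\Delta=H+\Delta(\hat N-\hat N_0),\qquad H=-\sum_i\nabla_i^2+\sum_{i<j}v(x_i-x_j),\tag{1}$$

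where $\hat N_0=a_0^*a_0$ counts the particles of zero momentum. For $v=0$ this is the model of [3]. Operators are defined by their quadratic forms.

The potential $v:\mathbb R^d\to[0,\infty]$ is even, measurable, periodized on $\Lambda$, and zero for $|x|>R$, where $R\le R_0$. We measure its size $\epsilon$ in either of two ways:

- **(A)** $d\ge1$, $v$ is integrable, and $\epsilon=\int v$.
- **(B)** $d\ge3$, $v$ is arbitrary, and $\epsilon=R^{d-2}$.

By scaling, (B) covers any fixed potential of this kind, hard spheres included, at low density and fixed $\Delta/\rho^{2/d}$.

Let $F_L(N)=-T\ln\operatorname{Tr}e^{-\beta H_\Delta}$ be the canonical free energy. Put

$$f=\lim F_L(N)/V,\qquad \rho_0=\lim\langle\hat N_0\rangle/V .$$

The specific heat per particle is $c_V=-\rho^{-1}\beta^2\partial_\beta^2(\beta f)$.

At chemical potential $-\nu$, the ideal gapless gas has pressure and density

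$$p=T(4\pi\beta)^{-d/2}g_{d/2+1}(e^{-\beta\nu}),\qquad n=(4\pi\beta)^{-d/2}g_{d/2}(e^{-\beta\nu}),$$

where $g_\sigma(z)=\sum_{j\ge1}z^j/j^\sigma$. We write $p_L$ for the finite-volume pressure. The critical temperature $T_c^{\rm id}$ of [3,4] solves $n(\beta,\Delta)=\rho$.

**Theorem.** *Fix $d$, $\rho>0$, $\Delta>0$, $R_0>0$, $\delta\in(0,1)$ and any sufficiently large $T_1$. There is $\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$, the limits $f$ and $\rho_0$ exist at all $T>0$. Moreover there is a temperature $T_c=T_c^{\rm id}+O(\epsilon)$ with the following properties.*

*(a) For $T\ge T_c$, $\rho_0=0$. For $T<T_c$, $\rho_0>0$ and $\rho_0=\rho-n(\beta,\Delta)+O(\epsilon)$. The ratio $\rho_0/(T_c-T)$ has a finite positive limit as $T\uparrow T_c$.*

*(b) The function $f$ is $C^\infty$ on $(0,T_c]$ and on $[T_c,T_1]$. The internal energy is continuous at $T_c$. With $y=\Delta/T_c^{\rm id}$,*

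$$c_V(T_c^-)-c_V(T_c^+)=\frac{\left[\frac d2g_{d/2}(e^{-y})+y\,g_{d/2-1}(e^{-y})\right]^2}{g_{d/2}(e^{-y})\,g_{d/2-1}(e^{-y})}+O(\epsilon^{1-\delta})>0 .\tag{2}$$

*(c) For all sufficiently small $T$,*

$$e^{-(1+\delta)\Delta/T}\le c_V\le e^{-(1-\delta)\Delta/T}.$$

*(d) If $v=\lambda w$ is of type (A), with $w$ bounded and $\int w>0$, then $T_c=T_c^{\rm id}-A_w\lambda+O(\lambda^2)$. The coefficient $A_w$, given by (19), is strictly positive.*

Constants $c,C>0$ may depend on the fixed parameters, but not on $L$, $\beta$ or $v$ unless this is indicated. We take $L\ge\max(1,2R_0)$ and decrease $\epsilon_0$ as needed. Subscripts $\beta,\nu,s$ denote derivatives.

### A. Pressure with a source

For $\nu>0$ and $s\ge0$, define on Fock space

$$K=H+\nu\hat N-\sqrt{sV}\,(a_0+a_0^*),\qquad P_L(\beta,\nu,s)=\frac{\ln\operatorname{Tr}e^{-\beta K}}{\beta V}.$$

This pressure does not involve $\Delta$. For $v=0$ it is $P_L^{\rm id}=p_L+s/\nu$, with limit $P^{\rm id}=p+s/\nu$.

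Set $\theta=\delta\Delta/20$, $\beta_1=1/T_1$ and $s_1=2\Delta^2\rho$. We take $T_1$ so large that $n(\beta_1,\Delta)\ge2\rho$, and choose $\nu_1\ge\Delta+2\theta$ with $n(\beta_1,\nu_1-\theta)\le\rho/2$. We work in

$$\mathcal B=\{\beta\ge\beta_1,\ \ \Delta-\theta\le\nu\le\nu_1,\ \ 0\le s\le s_1\}.$$

**Lemma 1.** *On $\mathcal B$ the limits $P=\lim_{L\to\infty}P_L$, $P_L^\infty=\lim_{\beta\to\infty}P_L$ and $P^\infty=\lim_{\beta\to\infty}P$ exist and are smooth. For every derivative $\partial^\alpha$ in $(\beta,\nu,s)$,*

$$|\partial^\alpha(P-P^{\rm id})|\le C_\alpha\epsilon^{1-\delta},\tag{3}$$

$$|\partial^\alpha(P-P_L)|\le C_\alpha e^{-cL},\qquad|\partial^\alpha(P-P^\infty)|\le C_\alpha e^{-(\Delta-5\theta)\beta}.\tag{4}$$

*If $\partial^\alpha$ contains no $\beta$ derivative, the bound (3) improves to $C_\alpha\epsilon$. At fixed $\beta$, the variance of $\hat N$ in the Gibbs state of $K$ is $O(V)$.*

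*Proof.* We use the larger domain

$$\beta\ge\beta_1/2,\qquad\operatorname{Re}\nu>\Delta-2\theta,\qquad|s|<2s_1,\tag{5}$$

in which $\nu$ and $s$ are complex.

*Step 1: paths.* Take $v$ bounded and expand $e^{-\beta K}$ in the source. Since $\sqrt V a_0=\int a(x)\,dx$, each source factor creates or removes a particle at a point of $\Lambda\times(\mathbb R/\beta\mathbb Z)$, with weight $\sqrt s$. Between these events we apply the Feynman-Kac formula, summed over permutations [12].

A world line, followed around the time circle, either closes after $j$ turns or joins a creation to a removal. The labelling factors leave $1/m!$ for a collection of $m$ paths, and $1/j$ for each loop of $j$ turns. Averaging the root of each loop over time, we get

$$\operatorname{Tr}e^{-\beta K}=\sum_{m\ge0}\frac1{m!}\int\prod_{i=1}^m dW(\omega_i)\,e^{-U(\omega_i)}\prod_{i<i'}e^{-U(\omega_i,\omega_{i'})},\tag{6}$$

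$$dW=d\tau\,dx\left[\sum_{j\ge1}\frac{e^{-j\beta\nu}h_{j\beta}(0)}{j\beta}\,d\mathbb B^{j\beta}+s\int_0^\infty dt\,e^{-\nu t}\,d\mathbb P^t\right].$$

Here $(x,\tau)$ is the starting point and $h_t$ is the periodic kernel of $e^{t\nabla^2}$. The measures $\mathbb B^t$ and $\mathbb P^t$ are the laws of the Brownian bridge and of Brownian motion of duration $t$. The energies $U\ge0$ integrate $v$ over pairs of strands that are simultaneous modulo $\beta$, within one path or between two.

The series is dominated by the one for $v=0$, since $\int dW=\beta VP_L^{\rm id}$. Monotone convergence, of the forms and of the integrals, extends (6) to unbounded $v$.

*Step 2: two paths.* Let $D(\omega)$ be the diameter of a path lifted to $\mathbb R^d$. In case (A), define its size as $\ell(\omega)=t$. In case (B), put $\ell(\omega)=R^2k(\omega)$. Here $k(\omega)$ is the least number of intervals into which $[0,t]$ can be cut so that each has length at most $R^2$ and the path has diameter at most $2R$ on it.

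With $\zeta(\omega,\omega')=e^{-U(\omega,\omega')}-1$, we have

$$\int_0^\beta d\tau\int_\Lambda dx\,|\zeta(\omega,\omega'+(x,\tau))|\le C\epsilon\,\ell(\omega)\ell(\omega').\tag{7}$$

In case (A) this follows from $|\zeta|\le U$. In case (B), a given pair of intervals can interact only for a set of shifts of measure at most $CR^{d+2}$.

For two single strands over the same time interval, similarly,

$$\int_\Lambda dx\,|\zeta(\omega,\omega'+x)|\le C\epsilon\,[\ell(\omega)+\ell(\omega')].\tag{8}$$

In case (B) we use that at most $k(\omega)+k(\omega')$ pairs of intervals overlap in time, and each excludes a volume at most $CR^d$.

*Step 3: moments.* There is a constant $0<\kappa\le1/R_0$ such that, under both $\mathbb P^t$ and $\mathbb B^t$,

$$\mathbb E\,e^{2\kappa(\ell+D)}\le Ce^{\theta t}.\tag{9}$$

For Brownian motion, the reflection principle gives $\mathbb Ee^{\xi D}\le Ce^{C\xi^2t}$.

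To bound $\ell$ in case (B), cut time into intervals of length $R^2$. On each, $k$ is at most one plus the number of successive exits from balls of radius $R$. These bounds are independent and, by scaling, have a law independent of $R$. They have all exponential moments, because the exit times are independent and positive. Hence $\mathbb Ee^{\xi\ell}\le e^{C\xi(t+R^2)}$ for $0\le\xi R^2\le1$. The Cauchy-Schwarz inequality gives (9) for small $\kappa$.

For a bridge, $\ell+D$ is at most the sum of its values on the two halves. Each half, read from the root, has density at most $h_{t/2}(0)/h_t(0)\le2^{d/2}$ with respect to $\mathbb P^{t/2}$. A second use of Cauchy-Schwarz proves (9), after decreasing $\kappa$.

Put $b=1+(\Delta-4\theta)t+\kappa(\ell+D)$. Since $h_t\le C$ for $t\ge\beta_1/4$, (9) gives on (5)

$$\int e^{b+\kappa\ell}\,d|W|\le C\beta V.\tag{10}$$

We also need

$$\int(1-e^{-U(\omega)})\,d|W|\le C\epsilon\beta V.\tag{11}$$

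To see this, cut a path into pieces of duration $\beta/2$. Two simultaneous pieces are separated along the path by a time at least $\beta/2$, on both sides in the case of a loop. Bound the heat kernels of the separating stretches by $C$. The two pieces are then free Brownian paths whose relative position is integrated over $\Lambda$. By (8), each of the at most $(1+2t/\beta)^2$ pairs contributes at most $C\epsilon(1+t)$. Summing against $|e^{-\nu t}|$ proves (11).

*Step 4: cluster expansion.* We use Theorem 1 of [13], which extends the Kotecký-Preiss criterion. Let $\mu$ be a finite complex measure and let $\zeta$ be symmetric with $|1+\zeta|\le1$. Suppose that some $a\ge0$ satisfies $\int e^a\,d|\mu|<\infty$ and

$$\int|\zeta(\omega,\omega')|\,e^{a(\omega')}\,d|\mu|(\omega')\le a(\omega)\quad\text{for all }\omega.$$

Then the partition function with measure $\mu$ and pair factors $1+\zeta$ equals $\exp\sum_{m\ge1}\int\varphi_m\,d\mu^m$, and

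$$\sum_{m\ge1}\int|\varphi_m|\,d|\mu|^m\le\int e^a\,d|\mu| .$$

Here $m!\,\varphi_m$ is the sum of $\prod\zeta$ over the connected graphs on $m$ vertices.

The measure $e^b|W|$ is invariant under shifts in space and time. By (7) and (10), the criterion therefore holds for $\mu=(c/\epsilon)e^b|W|$ and $a=\kappa\ell/2$. It follows that

$$\sum_{m\ge1}(c/\epsilon)^{m-1}\int|\varphi_m|\prod_{i=1}^me^{b(\omega_i)}\,d|W|(\omega_i)\le C\beta V.\tag{12}$$

For $\epsilon\le c$, the criterion also holds for $\mu=e^{-U}W$. Thus $P_L$ is analytic in $(\nu,s)$ on (5), and (11) and (12) give

$$|P_L-P_L^{\rm id}|\le C\epsilon.\tag{13}$$

A cluster with $\sum_i(D(\omega_i)+R_0)<L/2$ lifts to $\mathbb R^d$ with the same interactions. Such clusters contribute the same amount per unit volume in every larger box. The remaining ones are bounded using the factor $e^{\sum b}$ in (12).

Likewise, a cluster with $\sum_it_i<\beta$ contains no loop and lifts to the time axis. Its contribution per unit time is the same for every larger $\beta$. The limits in the lemma therefore exist, and on (5)

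$$|P_L-P|\le Ce^{-cL},\qquad|P_L-P_L^\infty|\le Ce^{-(\Delta-4\theta)\beta}.\tag{14}$$

Cauchy's inequalities now give all the bounds that involve only $\nu$ and $s$ derivatives.

Inserting $e^{\xi\hat N}$ in the trace multiplies $W$ by $e^{\xi\mathsf n}$, where $\mathsf n\le1+t/\beta$ counts the strands at time zero. For complex $|\xi|\le\min(1,\theta\beta)$, this factor is bounded by $e^b$. So $\ln\langle e^{\xi\hat N}\rangle$ is analytic and $O(V)$ on this disc, which bounds the variance.

*Step 5: temperature derivatives.* Take $(\nu,s)$ real. Let $E_0$ be the lowest eigenvalue of $K$; the vacuum shows that $E_0\le0$. Put $Z(\beta)=\operatorname{Tr}e^{-\beta(K-E_0)}$.

The function $\ln Z$ is nonnegative, convex and decreasing, and it is at most $CV$ at $\beta_1/2$. Its slope is therefore $O(V)$ for $\beta\ge3\beta_1/4$. Since $|Z(\beta')|\le Z(\operatorname{Re}\beta')$, the ratio $Z(\beta')/Z(\beta)$ is bounded by $e$ on a disc of radius $c/V$ about any $\beta\ge\beta_1$. By the Schwarz lemma it stays within $1/2$ of $1$ on a proportionally smaller disc. Hence $|\partial_\beta^qP_L|\le C_qV^q$ on $\mathcal B$ for $q\ge1$.

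For a smooth function $\psi$ on a fixed box and $q>|\alpha|$, the sup norms satisfy

$$\|\partial^\alpha\psi\|\le C\|\psi\|^{1-|\alpha|/q}(\|\psi\|+M)^{|\alpha|/q},\qquad M=\max_i\|\partial_i^q\psi\|.\tag{15}$$

Indeed, on a sub-box of side $h$, polynomial interpolation in each variable in turn approximates $\psi$ within $Ch^qM$. Comparing the polynomials for $h,h/2,h/4,\dots$ by Markov's inequality gives $\|\partial^\alpha\psi\|\le C(h^{-|\alpha|}\|\psi\|+h^{q-|\alpha|}M)$. Optimizing over $h$ gives (15).

The function $P_L$ is jointly smooth, by analytic perturbation theory and evenness in $\sqrt s$. Apply (15) with $q=2|\alpha|$ to $P_{2L}-P_L$, on the parts of $\mathcal B$ where $\beta$ ranges over a unit interval. The exponential in (14) dominates the power of $V$. Summing over dyadic $L$ proves the first bound in (4). It also shows that each derivative of $P$ is bounded uniformly in $\beta$ and $v$.

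Finally, apply (15) with large $q$ to $P-P^{\rm id}$ and $P-P^\infty$. By (13) and (14), this gives the remaining bounds. ∎

### B. Free energy

Define

$$G(\beta,\nu,s)=(\Delta-\nu)\rho+s/\Delta-P(\beta,\nu,s).$$

Let $G_L$ be the same expression with $N/V$ and $P_L$ in place of $\rho$ and $P$.

**Lemma 2.** *(i) For all $\beta,\Delta>0$, with no smallness assumption on $v$,*

$$F_L(N)/V\ge\inf_{0\le s\le\Delta^2N/V}\ \sup_{\nu>0}\,G_L-o(1).$$

*(ii) Suppose that $G_\nu=0$, $sG_s=0$ and $P_{\nu\nu}>0$ at a point $(\beta,\nu_*,s_*)\in\mathcal B$ with $\nu_*>\Delta-\theta$. Then $\limsup F_L(N)/V\le G(\beta,\nu_*,s_*)$.*

*Proof of (i).* Let $\Gamma$ be the canonical Gibbs state and $\bar N_0=\operatorname{Tr}\hat N_0\Gamma$. Write $\mathcal F[\Gamma]=\operatorname{Tr}H\Gamma-T\mathcal S[\Gamma]$, where $\mathcal S$ is the entropy.

Fix $\eta\in(0,1)$ and second-quantize the isometry $\phi\mapsto(\sqrt{1-\eta}\,\phi,\sqrt\eta\,\phi)$. This beam splitter maps $\Gamma$ to a state of equal entropy on two Fock spaces. Its marginals $\Gamma_A$ and $\Gamma_B$ have the $k$-body density matrices of $\Gamma$, multiplied by $(1-\eta)^k$ and $\eta^k$ respectively.

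Their kinetic energies add up to that of $\Gamma$, and the interaction energy of $\Gamma_A$ is no larger than that of $\Gamma$. In particular $\Gamma_A$ respects hard cores. Subadditivity of entropy, and the ideal-gas variational principle for $\Gamma_B$, give for every $\nu'>0$

$$\mathcal F[\Gamma]\ge\mathcal F[\Gamma_A]-\nu'\eta N-Vp_L(\beta,\nu').$$

Now measure the zero mode $b_0$ of $B$ with the coherent-state resolution $\int|z\rangle\langle z|\,d^2z/\pi=1$. Round the outcome to the nearest Gaussian integer $z_i$. This decomposes $\Gamma_A=\sum_i\pi_i\Gamma_i$, where each $\Gamma_i$ has at most $N$ particles. Put $\alpha_i=\operatorname{Tr}a_0\Gamma_i$, so that $|\alpha_i|^2\le N$.

Before rounding, the mean of $|z|^2$ is $\langle b_0b_0^*\rangle=\eta\bar N_0+1$. The mean of $\bar z\,a_0$ is $\langle a_0b_0^*\rangle=\sqrt{\eta(1-\eta)}\,\bar N_0$. Rounding moves $z$ by less than one, so Cauchy-Schwarz gives

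$$\sqrt{\eta(1-\eta)}\,\bar N_0-\sqrt N\le\Big(\sqrt{\eta\bar N_0+1}+1\Big)\Big(\sum_i\pi_i|\alpha_i|^2\Big)^{1/2}.$$

It follows that

$$\bar N_0\le\sum_i\pi_i|\alpha_i|^2+\eta N+o(V).$$

This is trivial if $\bar N_0\le V^{3/4}$, and otherwise follows by squaring.

The distribution $\pi_i$ has second moment $O(V)$, so its entropy is $O(\ln V)$. Therefore $\mathcal F[\Gamma_A]\ge\sum_i\pi_i\mathcal F[\Gamma_i]-O(\ln V)$.

A gauge rotation of $\Gamma_i$ makes $\alpha_i\ge0$. Apply the variational principle for $K$ with $s_i=\Delta^2\alpha_i^2/V$. For every $\nu>0$,

$$\Delta N+\mathcal F[\Gamma_i]-\Delta\alpha_i^2\ge VG_L(\beta,\nu,s_i).$$

Insert these bounds in $F_L(N)=\mathcal F[\Gamma]+\Delta(N-\bar N_0)$. The total error per volume is $(\Delta+\nu')\eta\rho+p(\beta,\nu')+o(1)$. Letting $\eta\to0$ and then $\nu'\to\infty$ proves (i).

*Proof of (ii).* Take the Gibbs state of $K$ at $s=s_*$ and at $\nu$ slightly below $\nu_*$. Its density tends to $\rho'=-P_\nu>\rho$. In this state $\langle a_0\rangle=\sqrt{sV}\,\partial_sP_L$ and $\langle\hat N_0\rangle\ge\langle a_0\rangle^2$. Hence

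$$\langle H_\Delta\rangle-T\mathcal S\le VG'+o(V),\qquad G'=(\Delta-\nu)\rho'-P+2sP_s-\Delta sP_s^2 .$$

By the hypotheses, $G'\to G(\beta,\nu_*,s_*)$ as $\nu\uparrow\nu_*$.

Delete the matrix elements between different particle numbers. This preserves $\langle H_\Delta\rangle$ and does not lower the entropy. The number distribution $q_M$ has mean $O(V)$ and therefore entropy $O(\ln V)$. So $\sum_Mq_MF_L(M)\le VG'+o(V)$.

For $M\ge N$, single out $M-N$ particles. Drop their interactions, their gap term and their symmetrization with the other particles. This gives

$$F_L(M)\ge F_L(N)-\nu'(M-N)-Vp_L(\beta,\nu').$$

For $M<N$ we have $F_L(M)\ge-O(V)$. By the variance bound of Lemma 1, $M/V\to\rho'>\rho$ in mean square. Therefore

$$\limsup F_L(N)/V\le G'+\nu'(\rho'-\rho)+p(\beta,\nu').$$

Let $\nu\uparrow\nu_*$ and then $\nu'\to\infty$. ∎

### C. BEC critical temperature

By Lemma 1, $P_s=1/\nu+O(\epsilon)$ and $P_{\nu s}=-1/\nu^2+O(\epsilon)$. So the equation $\Delta P_s=1$ has a unique solution $\nu=\hat\nu(\beta,s)$ in $\mathcal B$. It is smooth, with

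$$\hat\nu=\Delta+O(\epsilon),\qquad\hat\nu_s=O(\epsilon),\qquad\hat\nu_\beta=O(\epsilon^{1-\delta}).$$

The corresponding density $r(\beta,s)=-P_\nu(\beta,\hat\nu,s)$ satisfies

$$r=n(\beta,\Delta)+\frac s{\Delta^2}+O(\epsilon),\qquad r_s=\frac1{\Delta^2}+O(\epsilon),\qquad r_\beta=n_\beta(\beta,\Delta)+O(\epsilon^{1-\delta}).\tag{16}$$

Define $\beta_2$ by $n(\beta_2,\Delta)=\rho/2$. The function $r(\beta,0)$ exceeds $\rho$ at $\beta_1$, decreases strictly on $[\beta_1,\beta_2]$, and stays below $\rho$ afterwards. It therefore equals $\rho$ at exactly one point $\beta_c=1/T_c$, and $T_c=T_c^{\rm id}+O(\epsilon)$. Equivalently, $T_c$ is fixed by

$$-P_\nu(\beta_c,\nu,0)=\rho,\qquad\Delta\,P_s(\beta_c,\nu,0)=1 .\tag{17}$$

These equations involve only the density and the zero-momentum susceptibility of the gas without a gap.

We now choose $(\nu_*,s_*)$ at each temperature.

- For $\beta\ge\beta_c$, let $s_*\in[0,s_1]$ be the unique solution of $r(\beta,s_*)=\rho$, and put $\nu_*=\hat\nu(\beta,s_*)$. Then $G_\nu=G_s=0$.
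- For $\beta_1\le\beta\le\beta_c$, put $s_*=0$ and solve $-P_\nu(\beta,\nu_*,0)=\rho$. Here $P_{\nu\nu}\ge c$, so the solution is unique, and it lies in $[\hat\nu(\beta,0),\nu_1-\theta]$. Then $G_\nu=0$ and $G_s\ge0$.

The pair $(\nu_*,s_*)$ is continuous in $\beta$, and smooth on each of the two closed ranges. At this point $P_{\nu\nu}=-n_\nu+2s_*/\nu_*^3+O(\epsilon)$ is positive, because either $\beta\le\beta_2$ or $s_*\ge\Delta^2\rho/3$. So Lemma 2(ii) applies.

For the matching lower bound, restrict $G$ to the line $\nu=\nu_*+\eta(s-s_*)$, $0\le s\le s_1$. For a small constant $\eta>0$ the line stays in $\mathcal B$. Along it, the second derivative of $G$ is

$$-P_{ss}-2\eta P_{\nu s}-\eta^2P_{\nu\nu}\ge2\eta/\nu_1^2-C\eta^2-C\epsilon>0 .$$

The first derivative at $s_*$ is zero, or nonnegative if $s_*=0$. Thus $s_*$ is the global minimum on the line. Using this choice of $\nu$ for each $s$ in Lemma 2(i), we conclude that

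$$f=G(\beta,\nu_*,s_*)\qquad(T\le T_1).\tag{18}$$

This proves the smoothness claimed in (b).

We next prove (d), allowing the constants to depend on $w$. By (12), clusters of three or more paths contribute $O(\lambda^2)$. For one or two paths, $U\le C\lambda(1+t)(1+t')$, so replacing $e^{-U}$ by $1-U$ also costs $O(\lambda^2)$. These estimates are uniform on (5), and so may be differentiated in $\nu$ and $s$.

The linear term is minus the mean interaction energy density in the ideal state. By Wick's theorem,

$$P=P^{\rm id}-\frac\lambda2\int w\left[\Big(\frac s{\nu^2}+n\Big)^2+\frac{2s}{\nu^2}\gamma+\gamma^2\right]dx+O(\lambda^2),$$

$$\gamma(x)=\sum_{j\ge1}(4\pi j\beta)^{-d/2}e^{-j\beta\nu-x^2/4j\beta}.$$

At $s=0$ this gives $\hat\nu=\Delta-\lambda\int w\,(n+\gamma)+O(\lambda^2)$, and then

$$r(\beta,0)=n(\beta,\Delta)+\lambda\int w\,\gamma\,(\gamma_\nu-n_\nu)\,dx+O(\lambda^2).$$

Solving $r(\beta_c,0)=\rho$, we obtain (d) with

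$$A_w=\Big(\frac{\partial n}{\partial T}\Big)^{-1}\int w(x)\,\gamma(x)\sum_{j\ge1}\frac{j\beta\,e^{-j\beta\Delta}}{(4\pi j\beta)^{d/2}}\left(1-e^{-x^2/4j\beta}\right)dx,\tag{19}$$

evaluated at $\nu=\Delta$ and $T=T_c^{\rm id}$. The integrand is positive wherever $w(x)>0$ and $x\neq0$, so $A_w>0$.

### D. Condensed fraction

The function $F_L$ is concave in $\Delta$, with derivative $N-\langle\hat N_0\rangle$. Since $P$ does not involve the gap, (18) also holds for nearby gaps. By stationarity, $f$ is differentiable in $\Delta$, with derivative $\rho-s_*/\Delta^2$ on both branches. Derivatives of concave functions converge wherever the limit is differentiable. Hence

$$\rho_0=s_*/\Delta^2\qquad(T\le T_1).\tag{20}$$

For $T<T_c$, (16) now gives $\rho_0>0$ and

$$\frac{\rho_0}\rho=1-\frac{n(\beta,\Delta)}\rho+O(\epsilon),\qquad\lim_{T\uparrow T_c}\frac{\rho_0}{T_c-T}=-\frac{\beta_c^2\,r_\beta}{\Delta^2r_s}\bigg|_{(\beta_c,0)}>0 .$$

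It remains to treat $T>T_1$. Let $f_D(\rho)$ be the free energy density of the gapless gas in Dirichlet boxes. It exists and is convex in $\rho$, and its Legendre transform is the Dirichlet pressure [15].

Comparison with the ideal gas at $\nu=\frac d2T\ln T$ gives

$$f_D(\rho)\ge-\tfrac d2\rho T\ln T-CT.$$

At density $2\rho$, put each particle in its Gibbs state in a separate cube. Arrange the cubes on a lattice of spacing $(2\rho)^{-1/d}$, with sides half that length. The one-particle densities are bounded for large $T$. The interaction energy per volume is thus $O(\epsilon)$ in case (A), and zero in case (B) for small $\epsilon$. Hence

$$f_D(2\rho)\le-d\rho T\ln T+CT.$$

These two constants do not depend on $T_1$. If $T_1$ is large, $f_D$ therefore has a supporting line at $\rho$ with slope $-\nu\le-2\Delta$.

In (6), discard the interactions of all open paths. Discard also those of the loops not contained in a fixed cube of side $L-R_0$; these loops have total weight $o(V)$. We get

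$$P_L(\beta,\nu,s)\le-\nu\rho-f_D(\rho)+s/\nu+o(1).$$

For every gap $0<\Delta'\le2\Delta$, Lemma 2(i) then gives $\liminf F_L/V\ge\Delta'\rho+f_D(\rho)$. Dirichlet trial states in the same cube give the opposite bound. So $f$ exists and is linear in the gap with slope $\rho$, which means $\rho_0=0$. This completes the proof of (a).

## III. Thermodynamic properties

### A. Internal energy

By (18) and stationarity, the internal energy per volume for $T<T_1$ is

$$u=\partial_\beta(\beta f)=(\Delta-\nu_*)\rho+\frac{s_*}\Delta-\big(P+\beta P_\beta\big)(\beta,\nu_*,s_*).$$

Since $\beta F_L$ is concave in $\beta$, this is also the limit of $\langle H_\Delta\rangle/V$. It is continuous at $T_c$ because $(\nu_*,s_*)$ is continuous. There is therefore no latent heat.

### B. Specific heat

Let $\beta$ be large. The Hessian of $G$ in $(\nu,s)$ at $(\nu_*,s_*)$ is bounded and has determinant $-\Delta^{-4}+O(\epsilon)$. Differentiating $G_\nu=G_s=0$ and using (4), we find that $d\nu_*/d\beta$ and $ds_*/d\beta$ are $O(e^{-(\Delta-5\theta)\beta})$. Hence

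$$\rho\,c_V=\beta^2\,\partial_\beta^2(\beta P)\big|_{\nu_*,s_*}+O\big(\beta^3e^{-2(\Delta-5\theta)\beta}\big).\tag{21}$$

By (4), the first term is $O(\beta^3e^{-(\Delta-5\theta)\beta})$. Since $5\theta=\delta\Delta/4$, this proves the upper bound in (c).

For the lower bound we use a finite box of side $L=A\beta$. If the constant $A$ is large, (4) allows us to replace $P$ by $P_L$ in (21) within the same error. At fixed $L$, the quantity $\partial_\beta^2(\beta P_L)$ is the variance of $K$ divided by $V$.

Let $\Delta_L$ be the difference between the two lowest eigenvalues of $K$, counted with multiplicity. Since $P_L^\infty=-E_0/V$, (14) gives for all $\beta'\ge\beta_1$

$$\ln(1+e^{-\beta'\Delta_L})\le\ln Z(\beta')\le C\beta'Ve^{-(\Delta-4\theta)\beta'}.$$

Letting $\beta'\to\infty$ shows that $\Delta_L\ge\Delta-4\theta$. Taking $\beta'=\beta$ shows that the ground state has Gibbs probability at least $1/2$ for large $\beta$. The two lowest levels alone then give

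$$\operatorname{Var}K\ge\tfrac14\Delta_L^2\,e^{-\beta\Delta_L}.\tag{22}$$

We bound $\Delta_L$ from above by sum rules, in the manner of Feynman [16]. Let $|i\rangle$ be the eigenstates of $K$ and put

$$m_{\pm1}=\sum_{i>0}(E_i-E_0)^{\pm1}\,|\langle i|\hat N|0\rangle|^2,$$

so that $\Delta_L^2\,m_{-1}\le m_1$. Second-order perturbation theory in $\nu$ gives $m_{-1}=\frac V2\,\partial_\nu^2P_L^\infty$.

Only the source fails to commute with $\hat N$. The double-commutator identity therefore gives

$$m_1\le\sqrt{sV}\,\langle0|a_0|0\rangle=sV\,\partial_sP_L^\infty .$$

To avoid questions of domain, one applies it to $\min(\hat N,M)$, lets $M\to\infty$ and uses Fatou's lemma.

By (13), $P_L^\infty=s/\nu+O(\epsilon)$, and the same holds after differentiation. Also $s_*\ge\Delta^2\rho/3$. Hence $\Delta_L^2\le\nu_*^2+O(\epsilon)$, and so $\Delta_L\le\Delta+\theta$.

Combining (21) and (22), and using $\theta\le\Delta/20$, we obtain

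$$\rho\,c_V\ge c\,\beta^{2-d}e^{-(\Delta+\theta)\beta}-C\beta^3e^{-3\Delta\beta/2}.$$

This proves the lower bound in (c).

### C. Jump magnitude in the specific heat

Above $T_c$ only $\nu_*$ varies with temperature, so

$$f_{\beta\beta}=G_{\beta\beta}-G_{\beta\nu}^2/G_{\nu\nu}.$$

Below $T_c$ the variable $s_*$ varies as well. Eliminating both variations subtracts the further term

$$\frac{(G_{\beta s}-G_{\beta\nu}G_{\nu s}/G_{\nu\nu})^2}{G_{ss}-G_{\nu s}^2/G_{\nu\nu}} .$$

The jump is therefore exactly

$$c_V(T_c^-)-c_V(T_c^+)=\frac{\beta_c^3}\rho\,\frac{(P_{\beta\nu}P_{\nu s}-P_{\beta s}P_{\nu\nu})^2}{P_{\nu\nu}\,(P_{\nu s}^2-P_{ss}P_{\nu\nu})},\tag{23}$$

with all derivatives taken at the solution of (17).

For the ideal gas $P_{\beta s}=P_{ss}=0$. Then (23) becomes $\beta^3n_\beta^2/(\rho|n_\nu|)$, which is the explicit term in (2). The denominator of (23) stays away from zero, so (3) gives the error $O(\epsilon^{1-\delta})$. This proves (b) and completes the proof of the theorem. ∎

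For $d=3$ the explicit term is

$$3y+y^2\,\frac{g_{1/2}(e^{-y})}{g_{3/2}(e^{-y})}+\frac94\,\frac{g_{3/2}(e^{-y})}{g_{1/2}(e^{-y})},$$

the jump found in [3]. For general $d$ it agrees with [4].

## IV. Conclusions

For the gapped Bose gas with a small, fixed repulsion of finite range, including dilute hard spheres, we have shown the following.

- Condensation occurs exactly below one temperature, determined by (17). This includes one and two dimensions for integrable potentials.
- The transition is of second order. The condensed fraction vanishes linearly, there is no latent heat, and the specific heat jumps by the amount (23).
- The specific heat remains exponentially small at low temperature. Its upper and lower activation energies both tend to $\Delta$ as the interaction is removed.
- A weak bounded repulsion lowers the critical temperature at first order, and so opposes the effect of the gap.

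As in [1,3–6], the gap is assumed and is not derived from a surface. The threshold $\epsilon_0$ is not uniform as $\Delta\to0$, so we make no claim about the gapless transition. Strong coupling, where the condensate bound of [6] still applies for large gaps, is also outside the theorem.

## References

[1] F. London, *Superfluids*, Vol. II (Wiley, New York, 1954).

[2] I. Tamm, Phys. Z. Sowjetunion **1**, 733 (1932).

[3] M. A. Solís, *Tamm's surface states and Bose-Einstein condensation*, arXiv:1605.04354.

[4] J. G. Martínez-Herrera, J. García and M. A. Solís, *Bose gas with generalized dispersion relation plus an energy gap*, arXiv:1711.10100.

[5] E. Buffet, Ph. de Smedt and J. V. Pulé, J. Phys. A **16**, 4307 (1983).

[6] J. Lauwers, A. Verbeure and V. A. Zagrebnov, arXiv:math-ph/0205037 and arXiv:math-ph/0303060.

[7] OpenAI, *Bose–Einstein condensation at positive temperature in the dilute hard-sphere gas*, preprint (2026), github.com/openai/math.

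[8] P. T. Nam, T. T. Nguyen, I. Stuhl and Y. Suhov, *A refined upper bound on the critical temperature for dilute Bose gases*, arXiv:2611.21916.

[9] N. N. Bogolyubov Jr., Physica **32**, 933 (1966).

[10] J.-B. Bru and T. C. Dorlas, J. Stat. Phys. **113**, 177 (2003).

[11] F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **353**, 469 (2017).

[12] J. Ginibre, in *Statistical Mechanics and Quantum Field Theory*, edited by C. DeWitt and R. Stora (Gordon and Breach, New York, 1971).

[13] D. Ueltschi, *Cluster expansions and correlation functions*, Moscow Math. J. **4**, 511 (2004).

[14] S. Poghosyan and D. Ueltschi, *Abstract cluster expansion with applications to statistical mechanical systems*, arXiv:0811.4281.

[15] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969), Sec. 3.5.

[16] R. P. Feynman, Phys. Rev. **94**, 262 (1954).
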